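\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\mbE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}

\title[Coloring locally sparse degenerate graphs in one pass]{Coloring small locally sparse degenerate graphs\\ in one pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brada\v{c}, Fox, Steiner, Sudakov and Zhang proved that $O(d/\log(d/\log n))$ colors suffice for a triangle-free $d$-degenerate graph of order $n\le 2^{cd}$, and they extended this to graphs with sparse left-neighborhoods. We give a short, self-contained proof of both theorems. The vertices are colored at random in a single pass along the degeneracy ordering, and the probability that a vertex is left without a color is bounded by one application of Markov's inequality. The proof also applies to list coloring. Adding a short explicit construction, we recover their bounds $e^{\Omega(d)}$ and $e^{O(d^2\log d)}$ on the least order of a triangle-free $d$-degenerate graph that needs $d+1$ colors.
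\end{abstract}

\maketitle

\section{Introduction}

In a graph with linearly ordered vertices, the \emph{left-neighborhood} of a vertex consists of its earlier neighbors. A graph is \emph{$d$-degenerate} if it has an ordering in which no left-neighborhood has more than $d$ vertices, and in that case the greedy algorithm uses at most $d+1$ colors. For graphs of maximum degree $\Delta$, local sparsity saves a logarithmic factor over the greedy bound. Johansson~\cite{johansson} showed that $O(\Delta/\log\Delta)$ colors suffice in the absence of triangles, and Alon, Krivelevich and Sudakov~\cite{AKS} obtained $O(\Delta/\log f)$ when no neighborhood induces more than $\Delta^2/f$ edges. Degeneracy behaves differently: by constructions of Zykov~\cite{zykov} and Tutte~\cite{descartes}, a triangle-free $d$-degenerate graph may need all $d+1$ colors.

Brada\v{c}, Fox, Steiner, Sudakov and Zhang~\cite{BFSSZ} recently discovered that this can happen only in exponentially large graphs. The purpose of this paper is to give a simpler proof of their result.

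\subsection{Main results.}

\paragraph*{\textbf{Coloring below the degeneracy bound.}}
We prove the following two statements, which are Theorems~1.1 and~1.2 of~\cite{BFSSZ}. In both, $c$ and $C$ are positive absolute constants and $d\ge1$ is a real number.

\begin{theorem}[\cite{BFSSZ}]\label{thm:trianglefree}
If $G$ is triangle-free, $d$-degenerate and of order $n$, where $2\le n\le 2^{cd}$, then
\[ \chi(G)\le \frac{Cd}{\log(d/\log n)}. \]
\end{theorem}

\begin{theorem}[\cite{BFSSZ}]\label{thm:sparse}
Suppose that $2<f<d^2$ and $2\le n\le 2^{cd}$. If each left-neighborhood of an ordered $n$-vertex graph $G$ has at most $d$ vertices and induces at most $d^2/f$ edges, then
\[ \chi(G)\le \frac{Cd}{\min\{\log f,\log(d/\log n)\}}. \]
\end{theorem}

Both follow from an explicit bound on the list chromatic number $\chi_\ell(G)\ge\chi(G)$.

\begin{theorem}\label{thm:list}
Let $1<K\le d$ be real numbers, and let $G$ be an ordered graph on $n\le e^{d/K}$ vertices. If each left-neighborhood has at most $d$ vertices and induces at most $(d/K)^2$ edges, then
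\[ \chi_\ell(G)\le \left\lceil \frac{56d}{\log K}\right\rceil. \]
\end{theorem}

\paragraph*{\textbf{Graphs attaining the degeneracy bound.}}
For a positive integer $d$, let $f_3(d)$ be the least order of a triangle-free $d$-degenerate graph with chromatic number $d+1$. Theorem~\ref{thm:list} bounds $f_3(d)$ from below. A direct construction in Section~\ref{sec:order} bounds it from above, so we also obtain Theorem~1.5 of~\cite{BFSSZ}.

\begin{theorem}[\cite{BFSSZ}]\label{thm:order}
As $d\to\infty$, we have $e^{\Omega(d)}\le f_3(d)\le e^{O(d^2\log d)}$.
\end{theorem}

\subsection{Relation to earlier work.}

\paragraph*{\textbf{The original proof.}}
The argument in~\cite{BFSSZ} is the only earlier proof of Theorems~\ref{thm:trianglefree} and~\ref{thm:sparse} that we know of. It starts from the random independent set that Martinsson~\cite{martinsson} introduced to bound the fractional chromatic number (see also Martinsson and Steiner~\cite{MS}). A capped version of his process is analyzed through an auxiliary process and a change of measure, and triangles are removed by subsampling. Independent sets are then deleted one after another. Stochastic domination, Chernoff's bound, a truncation and Azuma's inequality show that this halves the degeneracy, and an induction on $d$ finishes the proof.

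\paragraph*{\textbf{The present proof.}}
We run the weight process for all colors together, and each vertex chooses at most one color. A vertex whose weights sum to at least $1$ is colored with certainty. One supermartingale shows that a given vertex is very unlikely to have a smaller sum. Thus there is no uncolored remainder to iterate on, and no auxiliary process, subsampling or tail bound other than Markov's inequality is needed.

Several ingredients are known. Capped color weights that are rescaled to preserve their expectations go back to Johansson~\cite{johansson}, as does the use of products of weights along edges; see~\cite[Chapter~13]{MR}. Updating weights along a degeneracy ordering, and controlling the weight of a vertex by the total weight of its left-neighbors, are ideas of Martinsson~\cite{martinsson}. We use the linear update rule from Dhawan's simplified proof of the fractional bound~\cite{dhawan}; a similar rule appears in on-line edge coloring~\cite{BSVW}. Dhawan, Nguyen and Rathi~\cite{DNR} account for each edge in a left-neighborhood by the square of the cap, and we do the same. Kuang, Lin and Wang~\cite{KLW} also analyze such weights with submartingales. The bounds for degenerate graphs in~\cite{martinsson,MS,dhawan,DNR,KLW} concern fractional colorings. What we add is the potential~\eqref{eq:potential}, which shows that a single pass produces an ordinary coloring. Its product form follows the usual proof of Chernoff bounds under negative correlation~\cite{DR,PS}.

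\medskip

\paragraph*{\textbf{Notation and Terminology.}}
Logarithms are natural. The vertex set of an ordered $n$-vertex graph is identified with $[n]=\{1,\dots,n\}$, and $N_L(v)$ and $N_R(v)$ are the sets of neighbors of $v$ that are smaller and larger than $v$, respectively. The \emph{list chromatic number} $\chi_\ell(G)$ is the least $q$ such that, whenever each vertex $v$ is given a list $L(v)$ of $q$ colors, $G$ has a proper coloring from these lists.

\section{Proofs of Theorems~\ref{thm:trianglefree}, \ref{thm:sparse} and~\ref{thm:list}}\label{sec:proof}

We use two elementary inequalities. The first is
\begin{equation}\label{eq:elementary}
\frac1{1-p}\le 1+2p\le e^{2p}\qquad\text{for } 0\le p\le \tfrac12.
\end{equation}
The second is the Weierstrass product inequality, which is immediate by induction on $m$:
\begin{equation}\label{eq:weierstrass}
1+\sum_{i=1}^m x_i\le\prod_{i=1}^m(1+x_i)\qquad\text{if all $x_i\ge 0$ or all $x_i\in[-1,0]$.}
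\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Give each vertex $v$ a list $L(v)$ of size $q:=\lceil 56d/\log K\rceil$. Throughout this proof, $c$ ranges over the union of the lists. Put
\[ \beta:=\frac{\log K}{7},\qquad \alpha:=\frac{\beta}{d},\qquad \eps:=\frac{K}{2d}, \]
so that $q\alpha\ge 8$. If $\beta<1$, then $q>8d\ge d+1$ and greedy coloring succeeds. So assume $\beta\ge1$. Since $2\beta\le e^\beta$ and $e^{7\beta}=K\le d$, we have
\begin{equation}\label{eq:cap}
\alpha e^{6\beta}\le\eps\le\tfrac12 .
\end{equation}

Each vertex $v$ carries a weight $w_c(v)$ for each color $c$. Initially $w_c(v)=\alpha$ if $c\in L(v)$, and $w_c(v)=0$ otherwise. For $u=1,\dots,n$, \emph{step $u$} consists of the following.
\begin{itemize}
\item The vertex $u$ receives at most one color. It receives $c$ with probability
\[ p_c(u):=\frac{w_c(u)}{\max\{1,\sum_{c'}w_{c'}(u)\}}, \]
and it stays uncolored with the remaining probability.
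\item For every $x\in N_R(u)$ and every color $c$, set
\[ w_c(x)\leftarrow\begin{cases}0&\text{if $u$ received $c$,}\\[2pt] \min\left\{\eps,\ \dfrac{w_c(x)}{1-p_c(u)}\right\}&\text{otherwise.}\end{cases} \]
\end{itemize}
A weight that is zero stays zero, so the result is a proper partial coloring from the lists. All weights lie in $[0,\eps]$. The weights of a vertex $x$ change only in the steps of its left-neighbors; in particular, $p_c(x)\le w_c(x)$ from step $x$ onwards. No step increases a weight in conditional expectation, and by~\eqref{eq:elementary} no step increases a weight by more than $2\eps^2$.

Fix a vertex $v$. We shall bound the probability that it stays uncolored. At any moment between steps, let $T$ be the number of edges inside $N_L(v)$ neither of whose ends has had its step. In terms of the current weights, define
\begin{equation}\label{eq:potential}
X_c:=2\eps^2T+\sum_{x\in N_L(v)}w_c(x),\qquad
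Z_c:=w_c(v)\max\Big\{0,\,1-\frac{X_c}{3\beta}\Big\},\qquad
\Phi:=\prod_c\Big(1-\frac{Z_c}{2\eps}\Big).
\end{equation}
The sum in $X_c$ includes the left-neighbors that have already had their step. As $0\le Z_c\le w_c(v)\le\eps$, every factor of $\Phi$ lies in $[\frac12,1]$. The reason for passing from $w_c(v)$ to $Z_c$ is that the cap $\eps$ will reduce $w_c(v)$ only when $Z_c$ is already zero.

For the next two claims, fix $u\in[n]$ and condition on all steps before step $u$. Unprimed and primed symbols denote values just before and just after step $u$, and we abbreviate $p_c:=p_c(u)$.

\begin{claim}\label{claim:one}
For every color $c$, we have $\mbE[Z_c']\ge Z_c$.
\end{claim}
\begin{proof}
Since $Z_c'\ge0$, we may assume $Z_c>0$, and so $X_c<3\beta$. If $u\notin N_L(v)$, then $w_c(v)$ and $T$ do not change, and $\mbE[X_c']\le X_c$. Hence $\mbE[Z_c']\ge w_c(v)\big(1-\mbE[X_c']/(3\beta)\big)\ge Z_c$.

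Now let $u\in N_L(v)$, and suppose that $u$ does not receive $c$. Each $x\in N_L(v)\cap N_R(u)$ gains at most $2\eps^2$ in weight, while the edge $ux$ ceases to be counted by $T$. No other weight in $X_c$ changes, so $X_c'\le X_c$. Moreover, the update rule, \eqref{eq:elementary} and~\eqref{eq:cap} give
\[ \frac{w_c(v)}{1-p_c}\le\alpha\prod_{x\in N_L(v),\ x\le u}\frac1{1-p_c(x)}\le\alpha e^{2X_c}\le\alpha e^{6\beta}\le\eps . \]
Therefore $w_c'(v)=w_c(v)/(1-p_c)$, and $Z_c'\ge Z_c/(1-p_c)$. The event that $u$ does not receive $c$ has probability $1-p_c$, so the claim follows.
\end{proof}

\begin{claim}\label{claim:all}
We have $\mbE[\Phi']\le\Phi$.
\end{claim}
\begin{proof}
The update rule makes the factor $1-Z_c'/(2\eps)$ depend only on whether $u$ receives $c$. Call its value $b_c$ if $u$ does, and $a_c$ if $u$ does not. If $u\in N_L(v)$, then receiving $c$ makes $Z_c'=0$, so $b_c\ge a_c$ for all $c$. If $u\notin N_L(v)$, then $w_c(v)$ is unchanged and $X_c'$ is smallest when $u$ receives $c$, so $b_c\le a_c$ for all $c$. In either case, \eqref{eq:weierstrass} applies to the numbers $x_c:=p_c(b_c/a_c-1)$. As $u$ receives at most one color,
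\[ \mbE[\Phi']=\Big(1+\sum_c x_c\Big)\prod_c a_c\le\prod_c a_c(1+x_c)=\prod_c\big((1-p_c)a_c+p_cb_c\big)=\prod_c\Big(1-\frac{\mbE[Z_c']}{2\eps}\Big). \]
By Claim~\ref{claim:one}, the last product is at most $\Phi$.
\end{proof}

At the start, $X_c\le 2\eps^2(d/K)^2+\alpha d=\frac12+\beta\le\frac32\beta$. Thus $Z_c\ge\alpha/2$ for each of the $q$ colors in $L(v)$, and $\Phi\le e^{-q\alpha/(4\eps)}\le e^{-2/\eps}$. By Claim~\ref{claim:all}, the final value of $\Phi$ has expectation at most $e^{-2/\eps}$.

If $v$ stays uncolored, then its weights sum to less than $1$ at step $v$, and they do not change afterwards. In that case the final values satisfy $\sum_c Z_c<1$, and~\eqref{eq:elementary} gives $\Phi\ge\exp(-\sum_cZ_c/\eps)\ge e^{-1/\eps}$. By Markov's inequality,
\begin{equation}\label{eq:failure}
\Pr[v\text{ stays uncolored}]\le e^{-1/\eps}=e^{-2d/K}.
\end{equation}
Since $ne^{-2d/K}<1$, with positive probability every vertex is colored.
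\end{proof}

It remains to choose $K$.

\begin{proof}[Proof of Theorems~\ref{thm:trianglefree} and~\ref{thm:sparse}]
We take $c=1$ and $C=114$. Then $d/\log n\ge1/\log 2>1$. Note that the bound in Theorem~\ref{thm:list} is at most $57d/\log K$, because $\log K\le d$.

For Theorem~\ref{thm:sparse}, put $K:=\min\{\sqrt f,\,d/\log n\}$. Then $1<K\le d$, $n\le e^{d/K}$ and $d^2/f\le(d/K)^2$, so Theorem~\ref{thm:list} applies. The result follows from $\log K\ge\frac12\min\{\log f,\log(d/\log n)\}$.

Theorem~\ref{thm:trianglefree} is trivial for $n=2$. For $n\ge3$, take a degeneracy ordering and apply Theorem~\ref{thm:list} with $K:=d/\log n\le d$; the left-neighborhoods induce no edges.
\end{proof}

\section{Small triangle-free graphs attaining the degeneracy bound}\label{sec:order}

The upper bound on $f_3(d)$ is obtained in~\cite{BFSSZ} by assembling all plays of an on-line coloring game into one graph. The next construction follows the same idea. It uses a pigeonhole strategy in the spirit of~\cite{descartes,zykov}, for which the graph can be written down directly.

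\begin{proposition}\label{prop:construction}
For every positive integer $d$, we have $f_3(d)\le(d+1)d^{2d^2+2}$.
\end{proposition}
\begin{proof}
We define \emph{admissible} sequences $(A_1,\dots,A_k)$ of length $0\le k\le d$ recursively, starting with the empty sequence. Each admissible sequence is given its own set $B(A_1,\dots,A_k)$ of $d^2$ new vertices, said to have \emph{level} $k$. If $k<d$, then $(A_1,\dots,A_k,A)$ is admissible for every $d$-element subset $A$ of $B(A_1,\dots,A_k)$. Fix an enumeration $A(1),\dots,A(d)$ of each such $A$. Form a graph by joining every vertex of $B(A_1,\dots,A_k)$ to $A_1(k),\dots,A_k(k)$, for every admissible sequence. Its order is
\[ d^2\sum_{k=0}^d\binom{d^2}{d}^k\le(d+1)d^{2d^2+2}. \]

Order the vertices by level. The left-neighborhoods are the sets $\{A_1(k),\dots,A_k(k)\}$, so the graph is $d$-degenerate. These sets are independent: for $i<j\le k$, the only neighbor of $A_j(k)$ in $A_i$ is $A_i(j-1)\ne A_i(k)$. Hence there is no triangle.

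Suppose that the graph has a proper $d$-coloring. Any $d^2$ vertices include $d$ of the same color, so we can choose, one term at a time, an admissible sequence $(A_1,\dots,A_d)$ of monochromatic sets. There is an edge between any two of these sets, so their colors are distinct. A vertex of $B(A_1,\dots,A_d)$ then has neighbors of all $d$ colors, a contradiction. Thus the chromatic number is $d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The upper bound is Proposition~\ref{prop:construction}. For an integer $d\ge e^{56}$, Theorem~\ref{thm:list} with $K=e^{56}$ shows that every triangle-free $d$-degenerate graph on at most $\exp(e^{-56}d)$ vertices is $d$-colorable. This is the lower bound.
\end{proof}

\section{Open problems}

The estimate~\eqref{eq:failure} does not depend on $n$, which enters only in the final union bound. It is therefore tempting to replace that union bound by the local lemma. However, the weights of a vertex can depend on choices made arbitrarily far away, and our argument does not answer the following question from~\cite{BFSSZ}.

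\begin{problem}[\cite{BFSSZ}]
Fix $\delta>0$. Can every triangle-free $d$-degenerate graph of maximum degree at most $\exp(d^{1-\delta})$ be colored with $O_\delta(d/\log d)$ colors?
\end{problem}

Claim~\ref{claim:all} uses that each factor of $\Phi$ responds to just one color at $u$. In correspondence coloring, different paths from $u$ to $v$ may match the colors differently, and this property is lost.

\begin{problem}
Does Theorem~\ref{thm:list}, with some absolute constant in place of $56$, hold for the correspondence chromatic number?
\end{problem}

\end{document}
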